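# Rigorous Level Correlations in Wegner's Model at All Energy Separations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper obtains rigorous control over Wegner's model of disordered grains with $N$ orbitals each, on any finite connected graph and at any fixed strength of the deterministic hopping. Every level correlation function is transformed exactly into an integral over two ordinary matrix fields coupled by a determinant. The integral contains no Grassman variables and no hyperbolic manifold. A single identity locates all dominant saddle points throughout the bulk of the spectrum and forces their signature to be spatially uniform. We obtain the complete pointwise $1/N$ expansion of every $k$-level correlator, with the leading amplitude of each oscillating term in closed form. For two levels we prove one formula, with error $O(N^{-3})$ uniformly from zero to macroscopic separation, which contains the sine kernel, the Kravtsov–Mirlin correction, the Altshuler–Shklovskii term and the Andreev–Altshuler determinant. Massive modes and band structure are included exactly. The graph is held fixed as $N\to\infty$.

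## I. Introduction

The energy levels of a disordered metal follow random matrix statistics only approximately. Altshuler and Shklovskii [1] found a smooth correction governed by the diffusion modes. Kravtsov and Mirlin [2] found the leading correction at distances of a few level spacings, and Andreev and Altshuler [3] found an oscillating term whose amplitude is a spectral determinant. The last two results rest on Efetov's sigma model [4], which arises from Wegner's $N$-orbital model [5] through a saddle point approximation.

Sacksteder [6] sought to control that approximation. Following Fyodorov [7], he replaced the supermatrix by two ordinary matrices coupled by a determinant. For Disertori's model, in which the hopping is random, his transformation is exact. There he recovered the formulas of [1–3] non-rigorously, with one additional term. For Wegner's model he had to approximate an integral over orbital frames, and he left three questions open: where the bosonic saddle point lies, what keeps the saddle point signature from varying in space, and whether massive modes affect the oscillating term.

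Rigorous local statistics for such models have been obtained at leading order. For finitely many blocks with weak deterministic coupling, Stone, Yang and Yin [8] proved convergence to the GUE against test functions, with error $N^{-c}$. In growing volumes, where (1) below is called the block Anderson model, there are theorems on delocalization, diffusion and universality [9]. Supersymmetric proofs of the sine kernel exist for random hopping [10]. The smooth term of [1] has been proved on mesoscopic scales for band matrices, and refined for Wigner matrices [11], but mesoscopic smoothing erases the oscillations. Oscillating corrections are well known for a single GUE matrix [12]. We know of no published proof of the results of [2,3] for a model with spatial structure, nor of a pointwise expansion for Wegner's model.

Here we prove these results for Wegner's model and answer the three questions. As in [6,7], the bosonic variable is a Gram matrix. We take it to be the Gram matrix of the *eigenvectors'* components on the grains, so that its weight is positive and its domain bounded. Extracting eigenvectors and then averaging the remaining determinants is a familiar strategy for non-Hermitian matrices [13], and the duality we use for those determinants is standard [14]. The new ingredient is Lemma 5, which controls both sectors globally.

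Section II states the results and derives the matrix model. Section III finds the saddle points, Section IV evaluates the coupling determinant, and Section V integrates the fluctuations. Section VI computes the observables, and Section VII reviews the assumptions.

## II. Derivation of the Matrix Model

### A. The Model

There are $V$ sites with $N$ orbitals each, and
$$H=K\otimes 1_N+\bigoplus_{v=1}^V G_v .\tag{1}$$
The $G_v$ are independent Hermitian $N\times N$ matrices with density proportional to $e^{-N\operatorname{Tr}G^2/2}$. The kinetic operator $K$ is any Hermitian $V\times V$ matrix whose graph $\{v\ne w:K_{vw}\neq0\}$ is connected. It may include a potential and a magnetic flux. Constants $c,C>0$ are independent of $N$.

We identify vectors in $\mathbb C^V$ with diagonal matrices. For $\operatorname{Im}z>0$ the equation
$$M(z)=(z-K-m(z))^{-1},\qquad m_v(z)=M_{vv}(z)\tag{2}$$
has a unique solution with all $\operatorname{Im}m_v<0$ [15]. We set $m(\bar z)=\overline{m(z)}$. The limiting density $\rho$, of total mass $V$, has Stieltjes transform $\operatorname{Tr}M$. Put $\mathcal N(E)=\int_{-\infty}^E\rho$.

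The *bulk* $\mathcal B$ is the set of real $E$ at which (2) has a solution $m=\xi-iy$ with all $y_v>0$. The argument $E_+$ selects this solution and $E_-$ its conjugate. The resolvent identity gives
$$M(E_+)\,y\,M(E_-)=M(E_-)\,y\,M(E_+)=\tfrac i2\big(M(E_+)-M(E_-)\big).\tag{3}$$
So $y$ is a left and right eigenvector of the matrix $|M_{vw}|^2$, with eigenvalue $1$. This matrix is irreducible because $K$ is connected, and the eigenvalue is therefore simple.

Section III shows that $\mathcal B$ is open and that $m(E_+)$ is the analytic boundary value of $m(z)$, so that $\pi\rho=\sum_v y_v$. Conversely, off the axis the diagonal of (3) holds with $y+\operatorname{Im}z$ in the middle. This gives $|M_{vw}|\le1$, and taking limits shows that $\mathcal B$ contains every energy of positive density.

Define
$$S(z,w)_{vv'}=M_{vv'}(z)M_{v'v}(w),\qquad d(z,w)=\det(1-S(z,w)).$$
The eigenvalues of $1-S(E_+,E'_-)$ describe the diffusion modes, and those of $1-S(E_+,E'_+)$ the massive modes. With $\det'$ omitting the zero eigenvalue, put
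$$\kappa=\frac{\sum_v y_v}{2\sum_v y_v^2}\,{\det}'\big(1-S(E_+,E_-)\big)>0,\qquad
\alpha=\frac{\kappa}{2\pi|d(E_+,E_+)|},\qquad
D(E,E')=\frac{|d(E_+,E'_+)|^2}{|d(E_+,E'_-)|^2}.\tag{4}$$

### B. The Observables

The correlator $R_k(E_1,\dots,E_k)$ is the mean density of ordered $k$-tuples of distinct eigenvalues. Let $\Delta(E)=\prod_{i<j}(E_i-E_j)$.

**Theorem 1.** *For each $k$ there are smooth functions $c_{n,l}$ on $\mathcal B^k$, indexed by $n\in\{-1,0,1\}^k$ and $l\ge0$, such that for every $r$,*
$$\Delta(E)^2R_k(E)=\sum_{n}N^{k-\sum_j|n_j|}\;e^{2\pi iN\sum_jn_j\mathcal N(E_j)}\sum_{l<r}\frac{c_{n,l}(E)}{N^l}+O(N^{k-r}).\tag{5}$$
*The estimate is uniform on compact subsets of $\mathcal B^k$, coinciding energies included. It may be differentiated, each derivative costing a factor $N$ in the remainder. The leading coefficients are*
$$c_{n,0}=\Delta(E)^2\prod_{j:\,n_j=0}\rho(E_j)\prod_{j:\,n_j\neq0}\big(-\alpha(E_j)\big)\prod_{i<j}D(E_i,E_j)^{-n_in_j}.\tag{6}$$
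*In particular $R_1=N\rho-2\alpha\cos(2\pi N\mathcal N)+O(1/N)$.*

Expansions of this form are expected from Haldane's harmonic fluid picture [16].

For two levels we unfold the spectrum and average over the mean energy, as is customary. Let $u(E)=\mathcal N(E)+N^{-2}\int^Ec_{0,2}$, with $c_{0,2}$ taken from $k=1$. Let $\tilde R_k$ be the correlators in the coordinate $u$. Fix an even $\chi\in C_c^\infty$ with $\int\chi=1$, and set
$$Y=\frac1{N^2}\int\chi(t)\,\tilde R_2\Big(u(E_1)+\frac t{\sqrt N},\,u(E_2)+\frac t{\sqrt N}\Big)dt,\qquad s=N\big(u(E_1)-u(E_2)\big).$$
The separation $s$, measured in level spacings, is *not* averaged. Define $h(E_1,E_2)$ by
$$e^{h}=\frac{4\pi^2\alpha(E_1)\alpha(E_2)}{\rho(E_1)\rho(E_2)}\,\big(\mathcal N(E_1)-\mathcal N(E_2)\big)^2D(E_1,E_2).\tag{7}$$
By (17) below, $h$ is real analytic, symmetric, and zero on the diagonal.

**Theorem 2.** *Uniformly for $E_1,E_2$ in any compact interval of $\mathcal B$,*
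$$Y=1-\frac{\sin^2\pi s}{(\pi s)^2}+\frac{\partial_{E_1}\partial_{E_2}h}{4\pi^2N^2\rho(E_1)\rho(E_2)}+(e^h-1)\frac{\cos2\pi s}{2\pi^2s^2}+O(N^{-3}).\tag{8}$$

### C. Conversion of the Bosonic Variables

Let the columns of the $NV\times k$ matrix $\Psi$ be orthonormal eigenvectors, with eigenvalues $\hat E=\operatorname{diag}(E_j)$. Let $\Psi_v$ be its $N\times k$ block at site $v$. Stack the transposes $\Theta_v=\Psi_v^T$ into a $kV\times N$ matrix $\Theta$, and define
$$P=\Theta\Theta^*,\qquad p_v=P_{vv},\qquad p=\oplus_vp_v,\qquad A=\hat E\otimes1-1\otimes K .$$
Site indices label $k\times k$ blocks. The eigenvalue equation reads
$$\Theta_vG_v^T=(A\Theta)_v .\tag{9}$$

**Lemma 3.** *For $N\ge N_0(k,V)$, almost surely the spectrum is simple and $P>0$ for every $k$-tuple of eigenvectors.*

*Proof.* The discriminant of $H$ is a polynomial in $G$. It is nonzero when $G$ is diagonal with widely separated entries, so the spectrum is almost surely simple.

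Let $r=\operatorname{rank}P$ and $r_v=\operatorname{rank}p_v$. The pairs $(\Psi,\hat E)$ with these ranks form a semialgebraic set of real dimension at most $2Nr+C$. For each pair, (9) imposes $\sum_v(2Nr_v-r_v^2)$ independent linear conditions on $G$. Hence for large $N$ the event $r<\sum_v r_v$ is null.

If $r=\sum_v r_v$, the column spaces of the $\Psi_v$ are linearly independent. Suppose $\Psi_va=0$. The eigenvalue equation gives $\Psi_v\hat Ea=\sum_wK_{vw}\Psi_wa$, so $\Psi_wa=0$ for every neighbour $w$. By connectedness $\Psi a=0$, so $a=0$. Thus every $r_v=k$ and $r=kV$. ∎

Multiplying (9) by $\Theta_v^*$ shows that $P$ lies in
$$\mathcal M_E=\Big\{P>0:\ \sum_vp_v=1,\quad (AP)_{vv}\text{ is Hermitian for all }v\Big\}.$$
The sum $\sum_v(AP)_{vv}$ is automatically Hermitian. The anti-Hermitian parts at $v\ne1$ can be varied freely by changing the blocks $P_{vw}$ along a spanning tree. So $\mathcal M_E$ is open in an affine space of dimension $(kV)^2-Vk^2$, which depends smoothly on $E$. We write $dP$ for Lebesgue measure times the delta functions of these independent constraints.

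Write $p_v=L_vL_v^*$, with $L_v$ upper triangular and positive on the diagonal, and $L=\oplus_vL_v$. Define
$$T_v=L_v^{-1}(AP)_{vv}L_v^{-*},\qquad U=\sum_v\operatorname{Tr}p_v^{-1}(APA)_{vv},$$
$$F(P)=kV+\log\det P-\sum_v\log\det p_v-U+\tfrac12\sum_v\operatorname{Tr}T_v^2 .\tag{10}$$

We now count invariant subspaces by the Kac–Rice method. They are the zeros of the section $(1-\Psi\Psi^*)H\Psi$ over the Grassmannian. At a zero its Jacobian is $\prod_j\det(E_j-H')^2$, where $H'$ is the restriction of $H$ to $\Psi^\perp$. Diagonalizing $\Psi^*H\Psi$ supplies a factor $\Delta^2$, so
$$R_k=C\Delta^2\int d\Psi\,\delta(\Psi^*\Psi-1)\;\mathbb E\Big[\delta_\Psi(H\Psi-\Psi\hat E)\prod_j\det(E_j-H')^2\Big].\tag{11}$$
Here $\delta_\Psi$ is the delta function on the space $\{X:\Psi^*X\text{ Hermitian}\}$.

The exchange of integrations in (11) is the coarea formula. It applies because the section, as a function of $(G,\Psi)$, is transverse to zero wherever $P>0$. Indeed, varying $G$ produces every $X$ for which all $\Psi_v^*X_v$ are Hermitian, and varying $P$ along a spanning tree produces the remaining directions. By Lemma 3 the restriction to $P>0$ loses nothing.

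The rows of $L_v^{-1}\Theta_v$ are orthonormal, and (9) prescribes the action of $G_v^T$ on them. It fixes a $k\times k$ corner to be $T_v$. It also fixes $k(N-k)$ complex Gaussian entries, whose squared norm is $\operatorname{Tr}p_v^{-1}(APA)_{vv}-\operatorname{Tr}T_v^2$. Including the Jacobian of $L_v$, the average of the delta function is
$$C\,(N/\pi)^{NkV}N^{-Vk^2/2}\prod_v(\det p_v)^{k-N}\;e^{-NU+\frac N2\sum_v\operatorname{Tr}T_v^2},$$
times the delta functions of the Hermiticity constraints. The integral over orbital frames is the Wishart Jacobian: $d\Theta$ becomes $C\pi^{NkV}(\det P)^{N-kV}/\prod_{j=1}^{kV}(N-j)!$ times Lebesgue measure in $P$.

### D. Conversion of the Fermionic Variables

Conditionally on (9), $G_v=G_v^0+\Pi_vG_v'\Pi_v$. Here $\Pi_v$ projects orthogonally to the columns of $\Psi_v$, and $G'_v$ is a fresh GUE matrix. The deterministic part $G_v^0$ satisfies (9) and $\Pi_vG_v^0\Pi_v=0$. Put $H^0=K\otimes1+\oplus_vG_v^0$.

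Let $Z=\operatorname{diag}(z_1,\dots,z_{2k})$. Represent $\prod_a\det(z_a-H')$ as a Grassman integral, average over $G'$, and decouple the quartic term at each site. This gives the usual duality [14], in which $\Pi_vG_v'\Pi_v$ is replaced by $Q_v\otimes\Pi_v$. The $Q_v$ are independent anti-Hermitian $2k\times2k$ matrices with probability law $d\mu\propto e^{\frac N2\sum_v\operatorname{Tr}Q_v^2}dQ$.

Let $\mathcal F\subset\mathbb C^N$ be the $kV$-dimensional span of the columns of all the $\Psi_v$. On $\mathcal F^\perp$ we have $G_v^0=0$ and $\Pi_v=1$. The determinant therefore factorizes, and with $Q=\oplus_vQ_v$ the conditional average equals
$$J(Z,P)=\int d\mu(Q)\,\det(Z-K-Q)^{N-kV}\,\Gamma(Z,Q,P).\tag{12}$$
The coupling $\Gamma$ is the determinant of $Z-H^0-\oplus_vQ_v\otimes\Pi_v$ on $\mathbb C^{2k}\otimes\big((\mathbb C^V\otimes\mathcal F)\ominus\operatorname{ran}\Psi\big)$.

The function $\Gamma$ does not depend on $N$. It is a polynomial in $(Z,Q)$, invariant under simultaneous conjugation of $Z$ and all $Q_v$. Its coefficients are smooth in $(P,E)$. They and their derivatives are bounded by inverse powers of the least eigenvalue $\lambda_{\min}(P)$.

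We have proved the following exact transformation.

**Proposition 4.** *For $N\ge N_0$ and all real energies,*
$$R_k=\gamma_N\Delta^2\int_{\mathcal M_E}dP\;\frac{\prod_v(\det p_v)^k}{(\det P)^{kV}}\;e^{NF(P)}\,J(\hat E\otimes1_2,P),\qquad
\gamma_N=\frac{C_{k,V}\,N^{NkV-Vk^2/2}e^{-NkV}}{\prod_{j=1}^{kV}(N-j)!}.\tag{13}$$

By Stirling's formula, $\gamma_N$ is $N^{\frac12\dim\mathcal M_E}$ times an asymptotic series in $1/N$.

The integrand of (12) is a polynomial times a Gaussian. We may therefore translate the contour of each $Q_v$ by any complex matrix. We may also conjugate it by any invertible matrix, which leaves the Gaussian covariance unchanged.

## III. The Saddle Point Approximation

In this section the number $k$ of flavours is arbitrary and energies may repeat. The results thus apply both to $P$ and to the $2k$ fermionic flavours.

### A. An Identity Linking the Two Sectors

The fermionic action is $I(Q)=\log\det(A-Q)+\frac12\sum_v\operatorname{Tr}Q_v^2$. To each $P\in\mathcal M_E$ we attach the contour
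$$\mathcal C(P)=\big\{Q_v=L_v\,q_v\,L_v^{-1}:\ q_v=\tfrac12T_v+iY_v,\quad Y_v=Y_v^*\big\}.$$

**Lemma 5.** *For $Q\in\mathcal C(P)$ let $B=L^{-1}(A-Q)P(A-Q)^*L^{-*}$. Then*
$$F(P)+2\operatorname{Re}I(Q)=-\mathcal L(B),\qquad\mathcal L(B)=\operatorname{Tr}(B-1)-\log\det B\ \ge0.\tag{14}$$
*Moreover $\mathcal L(B)=0$ only for $B=1$. In that case $M_Q=(A-Q)^{-1}$ satisfies*
$$P=M_Q\,p\,M_Q^*,\qquad Q_v=(M_Q)_{vv}.\tag{15}$$

*Proof.* Expanding the product and using Hilbert–Schmidt norms,
$$\operatorname{Tr}B=U+\sum_v\big(\|q_v\|^2-2\operatorname{Re}\operatorname{Tr}q_vT_v\big)=U-\tfrac12\sum_v\operatorname{Tr}T_v^2-\operatorname{Re}\sum_v\operatorname{Tr}Q_v^2 .$$
Also $\det B=|\det(A-Q)|^2\det P/\det p$. Together with (10) these give (14).

If $B=1$, the first part of (15) is immediate, and so $(A-Q)P=pM_Q^*$. The $vv$ block of the left side is $L_v(T_v-q_v)L_v^*=L_vq_v^*L_v^*=p_vQ_v^*$. This gives the second part. ∎

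For bulk energies define the flavour-diagonal matrix
$$P_*=\bigoplus_a\frac{M(E_{a+})\,y_a\,M(E_{a-})}{\sum_vy_{a,v}} .$$
By (2) and (3), $P_*\in\mathcal M_E$. Its blocks are $p_v=\operatorname{diag}_a(y_{a,v}/\sum_wy_{a,w})$, and $T_v=2\operatorname{diag}_a(\xi_{a,v})$.

For each signature $\sigma\in\{\pm\}^k$, the point $Q_\sigma=\operatorname{diag}_a\,m(E_{a,\sigma_a})$ lies on $\mathcal C_*=\mathcal C(P_*)$ and has $B=1$. Hence
$$F(P_*)=-2\operatorname{Re}I(Q_\sigma),\qquad \operatorname{Re}I(Q)\le\operatorname{Re}I(Q_\sigma)\quad\text{for all }Q\in\mathcal C_* .\tag{16}$$

### B. The Saddle Point Signature

Let $\mathcal U$ be the group of unitary matrices which commute with $\hat E$. It acts on $\mathcal C_*$ by simultaneous conjugation.

**Lemma 6.** *The maxima of $\operatorname{Re}I$ on $\mathcal C_*$ are exactly the $\mathcal U$-orbits of the $Q_\sigma$. At $Q_\sigma$ the null directions of its Hessian are $\delta_v=p_vW$, where $W$ is anti-Hermitian and $W_{ab}=0$ unless $E_a=E_b$ and $\sigma_a=-\sigma_b$.*

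*Proof.* Write $Q=Q_\sigma+\delta$. On the contour the matrices $W_v=p_v^{-1}\delta_v$ are anti-Hermitian. The matrix $B$ has the same eigenvalues as $1+P_*\Xi$, where
$$\Xi=(A-Q)^*p^{-1}(A-Q)-P_*^{-1}.$$
So $\mathcal L$ vanishes exactly when $\Xi=0$, and is comparable to $\|\Xi\|^2$ for small $\Xi$. Put $a_v=\hat E-K_{vv}-Q_{\sigma,v}$. Since $\Xi=0$ at $Q_\sigma$, expansion gives
$$\Xi_{vw}=K_{vw}(W_w-W_v)\quad(v\neq w),\qquad\Xi_{vv}=W_va_v-a_v^*W_v-W_vp_vW_v .$$
By connectedness, both $\Xi=0$ and its linearization force $W_v=W$ to be independent of $v$.

For the linearized equation, $W_{ab}\ne0$ requires $E_b-m(E_{b,\sigma_b})=E_a-\overline{m(E_{a,\sigma_a})}$. Then $M(E_{b,\sigma_b})=M(E_{a,\sigma_a})^*$. Taking diagonals gives $\sigma_b=-\sigma_a$ and $E_b=E_a$. This identifies the null directions.

Now let $Q$ be any maximum, and take $\sigma=(+,\dots,+)$. Trace the identity $[A-Q,M_Q]=0$ over sites and use (15). The result is $[\hat E,\sum_vQ_v]=0$. Since $\sum_v Q_v=\sum_vQ_{\sigma,v}+W$, the matrix $W$ commutes with $\hat E$.

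On each eigenspace of $\hat E$ the equation $\Xi_{vv}=0$ becomes $W^2=2i(\sum_wy_w)W$. Hence on that eigenspace $Q_v=m_v+2iy_v\Pi$, for an orthogonal projection $\Pi$ independent of $v$. These points form the stated orbits. ∎

Thus a signature which varies from site to site is exponentially suppressed in $N$, for any connected $K$.

### C. The Modes

Let $a$ abbreviate the argument $E_{a,\sigma_a}$. The $Q_\sigma$ are critical points of $I$ by (2), and the quadratic part of $I$ there is
$$\tfrac12\sum_{a,b}\delta_{ab}^T\big(1-S(b,a)\big)\delta_{ba}.$$
Lemma 6 therefore shows that $d(a,b)\neq0$ unless $\{a,b\}=\{E_+,E_-\}$. With one flavour it also shows that $\operatorname{Re}(1-S(E_+,E_+))>0$.

By the implicit function theorem, $m(E_+)$ extends holomorphically to a complex neighbourhood. It agrees with $m(z)$ above the axis, by uniqueness. This proves the claims of Section II A. We write $z_\pm$ for the two continuations.

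Subtracting two copies of (2) gives
$$(1-S(z,w))\big(m(z)-m(w)\big)=-(z-w)S(z,w)\mathbf 1 .$$
Take $z_+,w_-$ near $E$, and pair this with the left eigenvector of $S$ which is close to $y$. The small eigenvalue of $1-S$ is then $-i(z-w)\sum y_v/(2\sum y_v^2)$ to leading order. So
$$d(z_+,w_-)=-i(z-w)\,\tilde\kappa(z,w),\qquad\tilde\kappa\text{ analytic},\quad\tilde\kappa(E,E)=\kappa(E).\tag{17}$$

Let $g(z)=\log\det(z-K-m)+\frac12\sum_vm_v^2$ be the one-flavour action at its saddle point. Then $g'=\operatorname{Tr}M$, and $g(z)-V\log z\to0$ at infinity. Hence
$$\operatorname{Im}g(E_\pm)=\pm\pi(V-\mathcal N(E)),\qquad g'(E_+)-g'(E_-)=-2\pi i\rho(E).\tag{18}$$

### D. The Bosonic Saddle Point

**Lemma 7.** *For bulk energies, $P_*$ is the unique maximum of $F$ on $\mathcal M_E$, and it is nondegenerate. Moreover $F$ is bounded above, and $\lambda_{\min}(P)\ge c\,e^{CF(P)}$, locally uniformly in $E$.*

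*Proof. The boundary.* The matrix $O=L^{-1}PL^{-*}$ has unit diagonal blocks. So $O\le V$, $\det O\le 1$, and its least eigenvalue satisfies $\lambda\ge c\det O$. Since $\sum_v\operatorname{Tr}T_v^2\le U$,
$$F\le kV+\log\det O-U/2 .$$
Thus $F$ is bounded above and $(1+U)/\lambda\le Ce^{-F}$.

From $P\ge\lambda p$ we get, for neighbours $v,w$,
$$\lambda|K_{vw}|^2p_w\le(APA)_{vv}\le Up_v .$$
Iterating along paths and using $\sum_wp_w=1$ gives $p_v\ge c(\lambda/(1+U))^V$. This proves the bound on $\lambda_{\min}(P)$.

*Reduction to one flavour.* Let $I_j$ be the one-flavour action at energy $E_j$. For $x\in\mathbb R^V$ put
$$\Upsilon_j(x)=\max_{\eta\in\mathbb R^V}\operatorname{Re}I_j(x+i\eta).$$
The entire function $e^{I_j}$ is bounded when the real part of its argument is bounded. By the three lines theorem, $\Upsilon_j$ is convex.

By (16), $\Upsilon_j(\xi_j)=\operatorname{Re}g(E_{j+})$. Since $\operatorname{Re}(1-S(E_{j+},E_{j+}))>0$, for small real $x$ we have
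$$\operatorname{Re}I_j(m(E_{j+})+x)\ge\operatorname{Re}g(E_{j+})+c|x|^2.\tag{19}$$
So $\xi_j$ is a strict local minimum of $\Upsilon_j$, and by convexity it is the unique global minimum.

Given $P$, choose the off-diagonal entries of $Y_v$ so that $q_v$ is upper triangular. Then $Q_v$ is upper triangular with the same diagonal, and $I(Q)=\sum_jI_j(Q_{jj})$. Here $\operatorname{Re}Q_{jj}=\frac12T_{jj}\in\mathbb R^V$, while $\operatorname{Im}Q_{jj}$ is still free. Maximizing over it in (14) gives
$$F(P)\le-2\sum_j\Upsilon_j(\tfrac12T_{jj})\le F(P_*).$$

*Uniqueness.* If equality holds, then $\frac12T_{jj}=\xi_j$. We may choose $Q_{jj}=m(E_{j+})$, and (14) forces $B=1$. So (15) holds.

For $a<b$, induct on $b-a$. Once the entries nearer the diagonal vanish, the second equation in (15) reads $(1-S(E_{a+},E_{b+}))Q_{ab}=0$. Hence $Q$ is diagonal.

The diagonal blocks of the first equation now read $(1-S(E_{a+},E_{b-}))p_{ab}=0$, where $p_{ab}=(p_{v,ab})_v$. If $E_a\ne E_b$, then $p_{ab}=0$. Otherwise $p_{ab}$ is a multiple of $y_a$, and $\sum_vp_{v,ab}=\delta_{ab}$ fixes the multiple. Then (15) gives $P=P_*$.

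*Nondegeneracy.* Let $P$ be near $P_*$, with $F(P_*)-F(P)=\varepsilon^2$. Choose $Q$ triangular with $Q_{jj}=\frac12T_{jj}-iy_j$. By (14) and (19), $Q_{jj}=m(E_{j+})+O(\varepsilon)$ and $B=1+O(\varepsilon)$. Thus (15) holds up to $O(\varepsilon)$. Each step of the uniqueness argument solves a fixed injective linear system, so $P=P_*+O(\varepsilon)$. ∎

The same solution $m$ of (2) therefore governs both sectors.

## IV. The Coupling Determinant

For diagonal $Z$ and $Q$, the coupling $\Gamma$ is a product over the fermionic flavours. Divide the factor belonging to one flavour by $\det(z-K-q)^{kV}$, and evaluate it at $q=m(z)$ and $P=P_*$. Call the result $f(z)$. Here $z$ may lie on either branch.

**Lemma 8.**
$$f(z)=\prod_{j=1}^k\frac{d(z,E_{j+})\,d(z,E_{j-})}{z-E_j}.\tag{20}$$

*Proof.* At $P_*$, the components of different eigenvectors span orthogonal subspaces of $\mathcal F$. These subspaces are invariant under all $G_v^0$ and $\Pi_v$. It therefore suffices to treat $k=1$.

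Write $M_\pm=M(E_\pm)$, and rescale the components $\psi_v$ so that $P=M_+yM_-$. Put $\eta=(E-K-m(E_+))\psi$, the matrix acting on the site index. Then
$$\langle\psi_v,\psi_w\rangle=P_{wv},\qquad\langle\eta_v,\eta_w\rangle=y_v\delta_{vw},\qquad\langle\eta_v,\psi_w\rangle=y_v(M_+)_{wv}.$$
Equation (9) gives $G_v^0=(\eta_v\psi_v^*+\psi_v\eta_v^*)/y_v$, and $\Pi_v=1-\psi_v\psi_v^*/y_v$. On $\mathbb C^V\otimes\mathcal F$ the operator in question is thus
$$(z-K-q)\otimes1-\bigoplus_v\big[(\eta_v-q_v\psi_v)\psi_v^*+\psi_v\eta_v^*\big]/y_v .$$
The perturbation has rank at most $2V$. Put $S_\pm=S(z,E_\pm)$ and $X_{vw}=M_{vw}(z)P_{wv}$. Using $M_{vv}(z)=q_v$, the ratio of the perturbed to the unperturbed determinant is
$$\det\begin{pmatrix}1-S_-+Xqy^{-1}&-Xy^{-1}\\-q+yS_+qy^{-1}&1-yS_+y^{-1}\end{pmatrix}.$$
Add the second block column, multiplied on the right by $q$, to the first. The matrix becomes block triangular, with determinant $\det(1-S_-)\det(1-S_+)$. Removing the eigenvector $\psi$ divides this by $z-E$. ∎

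## V. Fluctuations

### A. The Fermionic Integral

When energies coincide, the maxima in Lemma 6 form manifolds. We remove these zero modes exactly, which makes the expansion uniform.

Fix a diagonal $Z^0$ with entries in $\mathcal B$, and let $\mathcal U$ and $\mathcal C_*$ refer to $Z^0$. Put $Z=Z^0+\zeta$, where $\zeta$ commutes with $Z^0$. In (12) substitute $Q=\tilde Q+\zeta$, with $\tilde Q\in\mathcal C_*$. The large determinant is then independent of $\zeta$, and the Gaussian weight is $\exp\big(\frac N2\sum_v\operatorname{Tr}(\tilde Q_v+\zeta)^2\big)$.

Multiplying this weight by $\zeta_{ab}$ is the same as applying $N^{-1}\partial/\partial\tilde Q_{1,ba}-\tilde Q_{1,ab}$ to it. Integration by parts therefore removes $\zeta$ from $\Gamma$. What multiplies the weight is $\det(Z^0-K-\tilde Q)^{N-C}$ times a polynomial in $\tilde Q$ and $1/N$. Since $J$ is invariant under conjugation of $\zeta$ by $\mathcal U$, we may average this polynomial over $\mathcal U$.

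Up to a factor $e^{NV\operatorname{Tr}\zeta^2/2}$, $\zeta$ now couples only to the part of $\sum_v\tilde Q_v$ which commutes with $Z^0$. Take $\zeta$ diagonal, and apply the Harish-Chandra–Itzykson–Zuber formula [17] on each eigenspace of $Z^0$. Let
$$\Delta_0(z)=\prod_{a<b,\ z^0_a=z^0_b}(z_a-z_b).$$
Then $\Delta_0(z)J$ becomes an integral over the slice of $\mathcal C_*$ on which that part of $\sum_v\tilde Q_v$ is diagonal. The integrand acquires only a Vandermonde polynomial. The normalization is a constant times $N^{\frac12\dim(\text{slice})}$.

By Lemma 6, at $\zeta=0$ the real part of the action has isolated maxima on the slice, namely the $Q_\sigma$. They are nondegenerate, because a null direction has $\sum_v\delta_v=W$ off-diagonal and so leaves the slice. For small complex $\zeta$ the critical points move to $Q=\operatorname{diag}_a m(z_{a,\sigma_a})$. Laplace's method with holomorphic parameters gives
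$$\Delta_0(z)J(Z,P)\simeq\sum_{\sigma}e^{N\sum_ag(z_{a,\sigma_a})}\sum_{l\ge0}N^{-l}b_{\sigma,l}(z,P,E).\tag{21}$$
The $b_{\sigma,l}$ are holomorphic in a fixed neighbourhood of $Z^0$ and smooth in $(P,E)$. For real $z$ the remainders have the size of the first omitted term, and each $z$-derivative costs at most a factor $N$.

We repeatedly use the uniqueness of expansions such as (5) and (21). To isolate one coefficient, multiply by the conjugate of its phase and integrate against a test function. The other phases are nonstationary, because $\rho>0$.

For distinct real $z_a$, Laplace's method applies directly to (12). Using the Hessian of Section III C and comparing with (21),
$$\frac{b_{\sigma,0}(z,P_*,E)}{\Delta_0(z)}=\prod_a\frac{f(a)}{d(a,a)^{1/2}}\prod_{a<b}\frac1{d(a,b)},\qquad a\equiv z_{a,\sigma_a}.\tag{22}$$
The square roots on the two branches are complex conjugates. By analyticity (22) holds throughout the neighbourhood.

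### B. The Bosonic Integral and Proof of (5)

Work near a point $E^0\in\mathcal B^k$, with $Z^0=\hat E^0\otimes1_2$. Apply $\prod_j(\partial_{z_{2j-1}}-\partial_{z_{2j}})$ to (21), and set $z_{2j-1}=z_{2j}=E_j$. The left side becomes $J$ times a constant times those factors of $\Delta(E)^4$ which vanish at $E^0$.

On the right, use (18) for each pair of flavours.

- Opposite signs give no oscillation. The derivative acting on the exponential gives a factor $N$. This is $n_j=0$.
- Equal signs give the phase $e^{\mp2\pi iN\mathcal N(E_j)}$. The derivative annihilates the exponential, so there is no factor $N$. This is $n_j=\mp1$.

In both cases the modulus is $e^{2N\operatorname{Re}g(E_j)}$. By (16), the product of these moduli is $e^{-NF(P_*)}$.

Insert this expansion into (13). Near $P_*$, Lemma 7 permits Laplace's method with the real phase $F$. The resulting power $N^{-\frac12\dim\mathcal M_E}$ cancels that of $\gamma_N$.

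Away from $P_*$ we have $F\le F(P_*)-c$, since the superlevel sets of $F$ are compact. Evaluating (12) on $\mathcal C_*$ and using (16),
$$|J|\le N^C\lambda_{\min}(P)^{-C}e^{-NF(P_*)}.$$
By Lemma 7, all inverse powers of $\lambda_{\min}(P)$ are absorbed on replacing $e^{NF}$ by $e^{(N-C)F}$. This region is therefore exponentially negligible.

The same bounds hold for any fixed number of $E$-derivatives. For large $N$ they also show that the integrand vanishes to high order at the boundary of $\mathcal M_E$, so that we may differentiate under the integral. This proves (5) near $E^0$. Uniqueness patches the coefficients together on $\mathcal B^k$.

## VI. Observables

### A. Smooth Linear Statistics

The leading covariance below is known for block Gaussian matrices [18]. We give a proof because we need the rate.

**Lemma 9.** *For $\varphi_1,\varphi_2\in C_c^\infty(\mathbb R)$,*
$$\mathbb E\operatorname{Tr}\varphi_1(H)=N\!\int\varphi_1\rho+O(N^{-1}),\qquad
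\operatorname{Cov}\big(\operatorname{Tr}\varphi_1(H),\operatorname{Tr}\varphi_2(H)\big)=\mathcal V(\varphi_1,\varphi_2)+O(N^{-2}).$$
*The form $\mathcal V$ is independent of $N$, and the errors depend on finitely many derivatives of the $\varphi_i$. For disjoint supports in $\mathcal B$, the kernel of $\mathcal V$ is $\frac1{4\pi^2}\partial_{E_1}\partial_{E_2}\log D$.*

*Proof.* We use the following estimate of Haagerup and Thorbjørnsen [19, Theorem 5.7]. Let the $a_i$ be fixed Hermitian matrices, the $X_i$ independent GUE matrices normalized as in (1), and $\Lambda$ a matrix with $\operatorname{Im}\Lambda>0$. The expected normalized partial trace of $(\Lambda-a_0-\sum_i a_i\otimes X_i)^{-1}$ differs from the solution of
$$\mathsf M=\Big(\Lambda-a_0-\sum_i a_i\mathsf Ma_i\Big)^{-1},\qquad \operatorname{Im}\mathsf M<0,$$
by at most $CN^{-2}(1+\|\Lambda\|)^2\|(\operatorname{Im}\Lambda)^{-1}\|^7$. The constant depends only on the number, size and norms of the $a_i$. With the Helffer–Sjöstrand formula, this gives the mean.

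Let $H^t$ be (1) with $G_v$ replaced by $tG_v+\sqrt{1-t^2}\,G'_v$, where $G'$ is an independent copy. Let $R$ and $R^t$ be the resolvents. Gaussian interpolation gives
$$\operatorname{Cov}\big(\operatorname{Tr}\log(z-H),\operatorname{Tr}\log(w-H)\big)=\int_0^1dt\sum_v\frac1N\mathbb E\operatorname{Tr}R_{vv}(z)R^t_{vv}(w).$$

Put $\eta=\min(|\operatorname{Im}z|,|\operatorname{Im}w|)$. Apply the estimate to $(\pm H)\oplus(\pm H^t)$ with
$$\Lambda=\begin{pmatrix}\pm z&-\eta\,e_ve_v^T\\0&\pm w\end{pmatrix},$$
choosing the signs so that $\operatorname{Im}\Lambda\ge\eta/2$. Up to sign, the off-diagonal block of the resolvent is $\eta R(z)e_ve_v^TR^t(w)$. The corresponding block of the equation for $\mathsf M$ is
$$X=M(z)\big(e_ve_v^T+t\operatorname{diag}X\big)M(w).$$
Off the axis $S(z,w)$ has spectral radius below $1$, by Cauchy–Schwarz and the off-axis form of (3). So $X_{vv}=[S(1-tS)^{-1}]_{vv}$.

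Summing over $v$ and integrating over $t$, the covariance is $-\log d(z,w)+O(N^{-2}\eta^{-C})$ for bounded $z,w$. Differentiate in $z$ and $w$, and apply the Helffer–Sjöstrand formula in both variables. For disjoint supports in $\mathcal B$, the four boundary values of $\log d$ are analytic and combine into $\log D$. ∎

### B. The Amplitudes

Take the $E_j$ distinct, and let $z_{2j-1},z_{2j}\to E_j$ in (22). The leading factor from the $P$ integral is common to all $\sigma$, so we need only compare signatures.

First collect the factors which involve a single $j$. Write $d_{++}=d(E_{j+},E_{j+})$. By (17), the $j$th factor of (20) equals $-i\kappa d_{++}$ at $E_{j+}$, and its conjugate at $E_{j-}$.

For equal signs the product of these factors is
$$d_{++}^{-2}(-i\kappa d_{++})^2=-\kappa^2 .$$
For opposite signs put $z_{2j-1},z_{2j}=E_j\pm\epsilon$ and add the two orders. By (17) and (18), the leading term in $N$ is
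$$\frac{\kappa^2|d_{++}|^2}{|d_{++}|}\lim_{\epsilon\to0}\frac{\sin(2\pi\rho N\epsilon)}{\kappa\epsilon}=2\pi\rho N\kappa|d_{++}| .$$
The ratio of the first to the second is $-\alpha/(N\rho)$.

Next collect the factors which involve two energies, and write $d_{\tau\tau'}=d(E_{i\tau},E_{j\tau'})$. Let $\nu_{i\tau}\in\{0,1,2\}$ count the flavours of the $i$th pair on the branch $\tau$. In (22), $d_{\tau\tau'}$ occurs with exponent $\nu_{i\tau}+\nu_{j\tau'}$ from the factors $f$, and with exponent $-\nu_{i\tau}\nu_{j\tau'}$ from the Gaussian integral.

Relative to the case $n=0$, the total exponent is $-(\nu_{i\tau}-1)(\nu_{j\tau'}-1)=-\tau\tau'n_in_j$. The product over $\tau,\tau'$ is $D(E_i,E_j)^{-n_in_j}$.

Finally, Lemma 9 shows that $N^{-1}\operatorname{Tr}\varphi(H)\to\int\varphi\rho$ in probability. Testing (5) against products of functions with disjoint supports gives $c_{0,0}=\Delta^2\prod_j\rho(E_j)$. This proves (6) for distinct energies, and by continuity everywhere. For $k=1$, the error $O(N^{-1})$ in Lemma 9 gives $c_{0,1}=0$. Theorem 1 is proved. ∎

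### C. The Two Level Correlator

The leading coefficients do not by themselves prove Theorem 2. When $s$ is of order one, higher terms of (5) could compete with the $N^{-2}$ correction. We exclude this using level repulsion and the absence of a $1/N$ term in the variance.

Put $x=u_1-u_2=s/N$ and $\bar u=(u_1+u_2)/2$. Primes denote $x$-derivatives. Passing to the coordinate $u$ preserves the form of (5). Grouping terms by $\nu=n_1+n_2$,
$$x^2\tilde R_2\simeq\sum_{\nu=-2}^2e^{2\pi iN\nu\bar u}F_\nu,\qquad F_0=a+\beta e^{2\pi iNx}+\bar\beta e^{-2\pi iNx}.\tag{23}$$
Here $a=N^2x^2+\sum_{l\ge-1}a_lN^{-l}$ and $\beta=\sum_{l\ge0}\beta_lN^{-l}$, with coefficients smooth in $(\bar u,x)$. Exchange symmetry makes $a$ even in $x$ and gives $\beta(-x)=\overline{\beta(x)}$. By (6) and (7), $\beta_0=e^h/4\pi^2$.

*The smooth part.* By the choice of $u$, the non-oscillating part of $\tilde R_1$ is $N+N^{-2}\theta(u)+\cdots$ for a smooth $\theta$. Compare (23) with Lemma 9 on disjoint supports, and extend by continuity. This gives
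$$a_{-1}=0,\qquad a_0=-\frac1{2\pi^2}+\frac{x^2}{4\pi^2}\partial_{u_1}\partial_{u_2}h,\qquad a_1=x^2\big(\theta(u_1)+\theta(u_2)\big).\tag{24}$$

*Level repulsion.* By (13), $x^2\tilde R_2=O(x^4)$. By uniqueness of the expansion in $\bar u$, the same holds for $F_0$ alone. At $x=0$ we get
$$a+2\beta=0,\qquad\tfrac12a''+\operatorname{Re}\beta''-4\pi N\operatorname{Im}\beta'-4\pi^2N^2\beta=0.\tag{25}$$
Write $h=-C_E\,x^2+O(x^4)$, where $C_E$ is a function of $\bar u$. At $x=0$, $\frac12a_0''=C_E/2\pi^2=-\beta_0''$. The orders $N$ and $N^0$ of the second equation in (25) therefore give
$$\beta_1(0)=0,\qquad\operatorname{Im}\beta_1'(0)+\pi\beta_2(0)=0.\tag{26}$$

*The variance.* For a smooth test function $\varphi(u)$ supported in the bulk, the variance of the linear statistic is
$$\int\tilde R_1\varphi^2+\iint\tilde R_2\,\varphi(u_1)\varphi(u_2)-\Big(\int\tilde R_1\varphi\Big)^2 .$$
The double integral is regular, so it equals its Hadamard finite part in $x$. That finite part is a distribution of order two and may be applied to (23) term by term. The terms with $\nu\neq0$ are negligible, because they oscillate in $\bar u$. For $w\in C_c^\infty$,
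$$\mathrm{f.p.}\!\int\frac{w(x)e^{2\pi iNx}}{x^2}\,dx=-2\pi^2Nw(0)+i\pi w'(0)+O(N^{-\infty}).$$

At order $1/N$, the contribution of $a_1$ cancels that of the squared mean, by (24). What remains is
$$-\int\big(4\pi^2\beta_2(0)+2\pi\operatorname{Im}\beta_1'(0)\big)\varphi^2\,d\bar u .$$
By Lemma 9 this vanishes for every $\varphi$. (The dependence of $u$ on $N$ changes $\mathcal V$ only by $O(N^{-2})$.) Hence
$$\operatorname{Im}\beta_1'(0)+2\pi\beta_2(0)=0.\tag{27}$$

Equations (26) and (27) force $\beta_2(0)=0$ and $\beta_1'(0)=0$, since $\beta_1'(0)$ is purely imaginary. The first equation in (25) then gives $a_2(0)=0$. In summary,
$$a_1,\ \beta_1=O(x^2),\qquad a_2,\ \beta_2=O(x).\tag{28}$$

*Conclusion.* Truncate (23) so that the remainder and its first two $x$-derivatives are $O(N^{-3})$. The average with $\chi$ reduces the terms with $\nu\ne0$, and their derivatives, to $O(N^{-\infty})$. Let $\mathcal E$ be the average of
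$$x^2\tilde R_2-\big(N^2x^2+a_0+2\beta_0\cos2\pi Nx\big).$$

For $|x|\ge1/N$, (28) gives $\mathcal E=O(x^2/N+|x|/N^2+N^{-3})=O(x^2/N)$. For $|x|\le1/N$, (28) gives $\mathcal E''=O(1/N)$. Since $\mathcal E$ and $\mathcal E'$ vanish at $x=0$, again $\mathcal E=O(x^2/N)$.

After division by $x^2$, the subtracted expression depends on $\bar u$ only through the smooth functions $\partial_{u_1}\partial_{u_2}h$ and $(e^h-1)/x^2$. Because $\chi$ is even, averaging changes them by $O(1/N)$. Replacing $u$ by $\mathcal N$ inside them changes them by $O(N^{-2})$. Dividing by $N^2$ gives (8), and Theorem 2 is proved. ∎

### D. Correspondence to the SUSY Sigma Model

For bounded $s$, (8) reduces to the Kravtsov–Mirlin form
$$Y=1-\frac{\sin^2\pi s}{(\pi s)^2}+\frac{C_E}{\pi^2N^2}\sin^2\pi s+O(N^{-3}),\qquad
C_E=-\lim_{E'\to E}\frac{h(E,E')}{(\mathcal N(E)-\mathcal N(E'))^2}.$$
For $|s|\ge1$ it can be written as
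$$Y-1=\frac{\frac1{4\pi^2}\partial_{E_1}\partial_{E_2}\log D+2\alpha(E_1)\alpha(E_2)D\cos2\pi s}{N^2\rho(E_1)\rho(E_2)}+O\big(N^{-3}+N^{-2}s^{-2}\big).$$
These are the Altshuler–Shklovskii and Andreev–Altshuler terms, with the exact lattice modes in place of the diffusion operator.

The smooth term is a mixed derivative of single traces $\operatorname{Tr}\log(1-S)$. The additional square of a trace, reported in [6] for Disertori's model, thus has no counterpart in Wegner's model.

The massive modes do contribute. They multiply $e^h$ by
$$\frac{|d(E_{1+},E_{2+})|^2}{|d(E_{1+},E_{1+})|\,|d(E_{2+},E_{2+})|}=1+O\big((E_1-E_2)^2\big).$$
Already for a single grain, with $K=0$ and $E=2\cos\phi$, this factor is $\sin^2\frac{\phi_1+\phi_2}2\big/(\sin\phi_1\sin\phi_2)$. In that case (4) gives $2\alpha=1/(\pi(4-E^2))$, the known amplitude of the GUE density oscillation [12].

## VII. Assumptions and Mathematical Control

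The only small parameter is $1/N$. The proofs use three hypotheses.

- The disorder is Gaussian and unitary. This is needed for the exact transformation.
- The graph of $K$ is connected. This makes the constraints independent and the signature uniform.
- The energies lie in a compact subset of the bulk, which can be anywhere the limiting density is positive.

We assume neither translation invariance, nor a diffusive limit, nor any relation between the strengths of hopping and disorder. Symmetry breaking is not assumed either; at fixed volume it follows from Lemmas 6 and 7.

The constants depend on $K$ and $V$, and we have not estimated this dependence. The results are therefore weaker in volume than the leading-order theorems of [9]. They do not cover conductance of order one, the band edges, random hopping, or anomalously localized states.

## VIII. Outlook

Proposition 4 is exact in any finite volume once $N\ge N_0$, and Lemma 5 has no error term. An extension to growing volumes would require a quantitative lower bound on $\mathcal L(B)$ in terms of the spectral gap of $1-S(E_+,E_-)$. It would also require control of the coupling $\Gamma$ as its degree grows. Lemma 8 identifies the saddle point value around which such an analysis would expand.
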